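\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\HH}{\mathcal{H}}

\title{Willmore surfaces of every positive genus in Riemannian three-manifolds: Mean convex handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed orientable three-manifold of negative curvature contains infinitely many smooth non-minimal Willmore surfaces of each positive genus. They minimize the Willmore functional in their homotopy classes, and in genus one every non-trivial class contains such a minimizer. For an arbitrary metric on a closed orientable three-manifold whose fundamental group is not virtually solvable, we find infinitely many area-constrained Willmore surfaces of each positive genus and each small area. If the manifold is aspherical, every area is allowed. The main tool is a tower of outward minimizing hulls, which makes an immersed handlebody mean convex without changing its genus and without increasing its area or its energy.
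\end{abstract}

\begin{center}
{\bf AMS subject classification:} 49Q10, 53C42, 53C21, 57K35, 35J60.
\end{center}

\section{Introduction}

In this paper we construct closed Willmore surfaces of prescribed positive genus in closed Riemannian three-manifolds. They are found by global minimization. The construction needs no symmetry, no generic choice of the metric and no Euclidean model.

We begin with the definitions. For a closed surface $\Sigma$ immersed in a Riemannian three-manifold $(M,g)$, let $n$ be a unit normal, $A$ the second fundamental form, $H$ its trace and $\mathring A$ its trace-free part. We write $|\Sigma|$ for the area. The \emph{Willmore functional} is
\[
W(\Sigma)=\int_\Sigma H^2 .
\]
The critical points of $W(\Sigma)+2\lambda|\Sigma|$ are the solutions of
\begin{equation}\label{eq:W}
\Delta H+H|\mathring A|^2+H\,\Ric(n,n)=\lambda H .
\end{equation}
They are called \emph{Willmore surfaces} when $\lambda=0$, and \emph{area-constrained Willmore surfaces} for general $\lambda\in\R$. The latter are also the critical points of the Hawking mass at fixed area.

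In Euclidean space, $W$ has a smooth minimizer in each genus by the work of Simon \cite{Si} and Bauer--Kuwert \cite{BK}. The minimizer was identified by Marques--Neves \cite{MN} in genus one, and recently by Heller--Heller \cite{HH} in large genus. In that setting branch points are excluded because the infimum lies below the Li--Yau threshold for double points.

In curved manifolds most of the theory concerns spheres. Area-constrained spheres were constructed in asymptotic regimes in \cite{LMS,LM,EK}, and global variational methods were developed by Kuwert--Mondino--Schygulla \cite{KMS} and Mondino--Rivi\`ere \cite{MR}. The last paper produces area-constrained spheres in homotopy classes, possibly with branch points.

In positive genus, minimal surfaces are trivial solutions of \eqref{eq:W}, and they exist in incompressible classes \cite{SY,SU}. Non-minimal examples are known in spaces with symmetries, see for instance \cite{BFLM}. Chen--Li \cite{CL} obtained constrained minimizers in incompressible classes when the area is close to the least one. In negative curvature they also obtained possibly branched minimizers, assuming a Douglas-type strict inequality. Ikoma, Malchiodi and Mondino \cite{IMM1,IMM2} asked about the existence of Willmore surfaces of higher genus in general curved spaces. By a finite-dimensional reduction and Morse theory, they found embedded area-constrained tori of small area for generic metrics.

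The goal of this paper is to treat every positive genus, and to remove the genericity, the smallness and, in negative curvature, the constraint itself. We say that an immersion $i$ \emph{covers} an immersion $j$ if $i=j\circ c$ for a covering map $c$. It is a \emph{multiple cover} if this happens with $\deg c>1$. Two immersions are \emph{geometrically distinct} if they cover no common immersion.

\begin{thm}[Existence without constraint]\label{t:neg}
Let $(M,g)$ be a closed connected orientable three-manifold with negative sectional curvature.
\begin{enumerate}
\item[(i)] Every homotopically non-trivial map from the torus to $M$ is homotopic to a smooth Willmore immersion with $H>0$ which minimizes $W$ among all smooth immersions in its homotopy class.
\item[(ii)] For every $p\ge1$ there are infinitely many geometrically distinct smooth closed immersed Willmore surfaces of genus $p$ in $M$ with $H>0$. Each of them minimizes $W$ among all smooth immersions in its homotopy class, and none is a multiple cover.
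\end{enumerate}
\end{thm}

For the second result, set $a_*=\infty$ if $M$ is aspherical. Otherwise let $a_*$ be the constant $a_0=a_0(M,g)>0$ given by the monotonicity formula in Subsection \ref{ss:small}.

\begin{thm}[Existence for every metric]\label{t:area}
Let $M$ be a closed connected orientable three-manifold whose fundamental group is not virtually solvable, and let $g$ be any smooth metric on $M$. For every $p\ge1$ and every $a\in(0,a_*)$ there are infinitely many geometrically distinct smooth closed immersed area-constrained Willmore surfaces in $(M,g)$ with genus $p$, area $a$ and $H>0$. For $p\ge2$ none of them is a multiple cover.
\end{thm}

\begin{rem}
(i) The surfaces have no branch points and bound immersed handlebodies. We do not claim that they are embedded. For this reason, and because of the assumption on $\pi_1(M)$, Theorem \ref{t:area} does not contain the results of \cite{IMM2}.

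(ii) Genus zero must be excluded in Theorem \ref{t:neg}. In hyperbolic space the conformal field $\nabla\cosh r$ preserves $\int(H^2-4)$ and strictly increases area. Hence hyperbolic space contains no closed Willmore surface, and its quotients contain no Willmore sphere.
\end{rem}

Both theorems come from one minimization problem. Let $\Gamma\subset\pi_1(M)$ be a free subgroup of rank $p\ge1$ and of infinite index, and let $N\to M$ be the corresponding covering. Denote by $\ell(\Gamma)$ the infimum of the lengths of non-contractible loops in $N$. Let $\HH(\Gamma)$ be the class of immersed handlebodies $\Om\to N$, with boundary of class $W^{2,4}$, which induce an isomorphism of fundamental groups. Their boundaries have genus $p$. Thin neighbourhoods of a graph show that $\HH(\Gamma)$ has elements of arbitrarily small boundary area.

\begin{thm}[Minimization]\label{t:min}
Let $(M,g)$ be a closed connected orientable three-manifold. There is $c_0>0$ such that the following holds for every $\Gamma$ as above.
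\begin{enumerate}
\item[(i)] If $M$ is aspherical and $\lambda>0$, then $W(\pa\Om)+2\lambda|\pa\Om|$ has a smooth minimizer in $\HH(\Gamma)$, with $H>0$ or $H\equiv0$. If the sectional curvature is negative, this also holds for $\lambda=0$.
\item[(ii)] If $0<a<\min\{a_*,c_0\ell(\Gamma)\}$, then $W(\pa\Om)$ has a smooth minimizer among the $\Om\in\HH(\Gamma)$ with $|\pa\Om|\le a$. It has area exactly $a$, has $H>0$, and solves \eqref{eq:W} for some $\lambda>0$.
\end{enumerate}
\end{thm}

\noindent{\bf Examples.} In a hyperbolic manifold, the tube of radius $r$ about a closed geodesic solves \eqref{eq:W} with $\lambda=2/\sinh^2(2r)-2$, so it is a Willmore torus when $\sinh 2r=1$. Theorem \ref{t:neg} gives counterparts of these tubes in variable curvature and in every genus. Theorem \ref{t:area} applies with $a_*=\infty$ to every metric on a closed orientable hyperbolic manifold, or on the product of a circle with an orientable surface of genus at least two. It applies with $a_*<\infty$ to every metric on $T^3\#T^3$.

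\subsection*{Outline of the strategy}

A minimizing sequence may pinch necks or develop branch points, and no energy threshold prevents this. We use mean convexity instead. If $H>0$, then \eqref{eq:W} provides a positive solution of a Schr\"odinger equation whose potential contains $|\mathring A|^2$. Lamm--Metzger--Schulze \cite{LMS} used this structure to control the Hawking mass. Here it gives curvature estimates like those for stable minimal surfaces.

The problem is then to make a minimizing sequence mean convex. As observed by Huisken--Ilmanen \cite{HI}, passing to the outward minimizing hull increases neither the area nor $W$. However, the hull may have more handles than the original domain. To remove them, we lift the handlebody to the covering of its hull determined by its own fundamental group, take the hull there, and repeat. This is a version of the tower of Papakyriakopoulos \cite{Pa}, which Meeks--Yau \cite{MY} applied to the Plateau problem. It works because mean convexity passes to coverings, as pseudoconvexity does in Kerner's theorem on envelopes of holomorphy \cite{Ke}.

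The main point is to show that all levels of the tower are graphical at one fixed scale. This forces the tower to be finite, and it also makes the improved minimizing sequence compact. The scale depends on $\int H^4$, so we first minimize $\int(H^2+\sigma H^4)$ and then let $\sigma\to0$.

The paper is organized as follows. Section \ref{s:prel} contains notation and preliminary results. In Section \ref{s:hull} we construct the tower. In Section \ref{s:pen} we prove the curvature estimate and find minimizers of a penalized energy. The main theorems are proved in Section \ref{s:pf}. The appendices contain a regularity argument and the choice of the subgroups.

\section{Preliminaries}\label{s:prel}

Throughout, $M$ is closed, connected and oriented, and $\Gamma$ and $N$ are as in the introduction. In particular $N$ is complete and non-compact. We fix $r_0>0$ such that balls of radius $10r_0$ in $M$ are embedded, convex and almost Euclidean in normal coordinates. We write $H^+=\max\{H,0\}$.

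\subsection{Notation and domains over $N$}\label{ss:dom}

A \emph{domain over $N$} is a compact connected three-manifold $\Om$ with a $C^1$ immersion into $N$, such that $\pa\Om$ is locally the graph of a $W^{2,4}$ function. It carries the pulled-back metric. We compute $H$ with the outer normal, so that small balls have $H>0$. A map between such manifolds is \emph{over $N$} if it commutes with the immersions.

Let $\eta_0>0$ be a small absolute constant and let $\rho\le r_0$. A closed immersed surface is \emph{$\rho$-regular} if each of its points has a neighbourhood which, in normal coordinates centred at that point, is the graph of a function $u$ with $|Du|\le\eta_0$ over the disc of radius $\rho$ in the tangent plane.

Consider a sequence of $\rho$-regular surfaces in $M$ with bounded area and bounded $\int H^4$. Interior elliptic estimates bound the graph functions in $W^{2,4}$. By the compactness theorem of Langer \cite{La,Br}, a subsequence converges in $C^1$, after reparametrization, to a $\rho$-regular immersion, and the graph functions converge weakly in $W^{2,4}$. So the areas converge, $H$ converges weakly, and $\int H^2$ and $\int H^4$ are lower semicontinuous. Without the area bound, the same local estimates give a complete pointed limit.

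Suppose that $\pa\Om$ is $\rho$-regular. A partition of unity gives a $C^1$ unit field $\nu$ along $\pa\Om$ with $|\nu-n|\le1/10$ and $|\nabla\nu|\le C/\rho$. Hence there is $\theta=\theta(M,g)\in(0,1/20)$ such that, with
\[
t=\theta\rho,
\]
the map $(x,s)\mapsto\exp(s\nu(x))$ is an immersion of $\pa\Om\times[-20t,20t]$ which distorts lengths by a factor at most $\sqrt2$. Attaching $\pa\Om\times[0,20t)$ to $\Om$, we obtain an open manifold $\Om^+$ with a local isometry to $N$. It has two properties.
\begin{enumerate}
\item[(C1)] For every $x\in\Om$, the ball $B(x,10t)\subset\Om^+$ is mapped isometrically onto a ball of $N$.
\item[(C2)] The natural deformation retraction $\Om^+\to\Om$ at most doubles lengths.
\end{enumerate}
We denote by $\Om^t$ the open $t$-neighbourhood of $\Om$ in $\Om^+$. A covering $X\to\Om$ induces coverings $X^+\to\Om^+$ and $X^t\to\Om^t$, and (C1) holds for $X$.

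\subsection{Surfaces with small mean curvature}\label{ss:small}

By the monotonicity formula there is $a_0>0$ with the following property. Every integral $2$-varifold in a ball $B(y,r_0)$, with $|H|\le1$ and with $y$ in its support, has mass at least $a_0$.

Call a closed connected immersed surface in $N$ \emph{essential} if it contains a loop which is not contractible in $N$. Every loop in an open ball of radius $\ell(\Gamma)/2$ is freely homotopic to a product of loops shorter than $\ell(\Gamma)$. So an essential surface lies in no such ball, and therefore
\begin{equation}\label{eq:points}
\text{it contains at least $\ell(\Gamma)/(4r_0)$ points at mutual distance at least $2r_0$.}
\end{equation}
If the sectional curvature is at most $-\kappa^2<0$, the Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:GB}
\kappa^2|\Sigma|\le\tfrac14W(\Sigma)-2\pi\chi(\Sigma).
\end{equation}

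\begin{lem}\label{l:small}
(i) An essential surface with $|H|\le h$ has area at least $c\,\ell(\Gamma)$, where $c=c(M,g,h)>0$.

(ii) Suppose that the sectional curvature is at most $-\kappa^2<0$. There is $C_1=C_1(M,g)$ such that every closed connected smooth immersed surface $\Sigma$ in $N$ with $|H|\le\kappa$ satisfies $\ell(\Gamma)\le -C_1\chi(\Sigma)$.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:points} and the monotonicity formula. In (ii) the surface is essential. Otherwise it would lift to the universal covering, and Hessian comparison would give $|H|>2\kappa$ at a point farthest from a fixed origin. By \eqref{eq:GB} we have $\frac34\kappa^2|\Sigma|\le-2\pi\chi(\Sigma)$, and we conclude by (i).
\end{proof}

We shall use the following consequence of the work of Meeks--Simon--Yau \cite[Theorem 1, Remark 3.27 and Proposition 1]{MSY}. Suppose that a compact connected orientable three-manifold with smooth strictly mean convex boundary is not a handlebody, and let $S$ be a boundary component. Then the manifold contains a closed connected embedded minimal surface with area at most $|S|$ and Euler characteristic at least $\min\{\chi(S),0\}$. It is obtained by minimizing area in the isotopy class of $S$.

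\begin{lem}\label{l:MSY}
Let $\Om$ be a domain over $N$ with $H\ge0$ which is not a handlebody, and let $S$ be a component of $\pa\Om$. For every $\delta>0$ there is a closed connected smooth immersed surface $\Sigma$ in $N$ with
\[
|H|\le\delta,\qquad|\Sigma|\le|S|+\delta,\qquad\chi(\Sigma)\ge\min\{\chi(S),0\}.
\]
\end{lem}

\begin{proof}
Write $\pa\Om$ as the graph of $u\in W^{2,4}$ over a nearby smooth surface in $\Om^+$. Mollify $u$ at scale $s$ in charts and patch with a partition of unity. On discs of radius $s$, the oscillation of $Du$ is $O(s^{1/2})$ and the average of $|D^2u|$ is uniformly $o(s^{-1/2})$. The mean curvature is affine in $D^2u$, with coefficients depending smoothly on $(x,u,Du)$. It therefore commutes with mollification up to a uniform error $o(1)$, and the smoothed boundary has $H\ge-o(1)$.

Fix a smooth function $f$ on $\Om^+$ with $\pa_nf>1$ on $\pa\Om$. For a suitable $\tau=o(1)$, the smoothed boundary is strictly mean convex for the metric $e^{2\tau f}g$. Apply the result just quoted to this metric. Its minimal surfaces have $|H|\le2\tau|\nabla f|$ with respect to $g$.
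\end{proof}

\section{On mean convex hulls of immersed domains}\label{s:hull}

The aim of this section is to prove the following proposition and to deduce a compactness property of $\HH(\Gamma)$.

\begin{pro}\label{p:tower}
For every $\Lambda>0$ there is $\rho=\rho(M,g,\Lambda)>0$ with the following property. Let $V$ be a domain over $N$ with smooth boundary and $|\pa V|+\int_{\pa V}(H^+)^4\le\Lambda$. For every $\e\in(0,1]$ there are a domain $\Om$ over $N$ and a map $V\to\Om$ over $N$ such that:
\begin{enumerate}
\item[(a)] $|\pa\Om|\le|\pa V|$, and $\int_{\pa\Om}(H^+)^q\le\int_{\pa V}(H^+)^q$ for $q=2,4$;
\item[(b)] $\pa\Om$ is $\rho$-regular and has $H\ge-\e$;
\item[(c)] $\Om$ is irreducible if $M$ is aspherical;
\item[(d)] $\pi_1(V)\to\pi_1(\Om)$ is onto.
\end{enumerate}
\end{pro}

\subsection{Outward minimizing sets}

Let $P$ denote perimeter and put $P_\e=P+\e\Vol$. The volume term guarantees that minimizers exist in non-compact manifolds. Let $X$ be a closed region with $C^1$ boundary in a Riemannian three-manifold $Y$ without boundary. We say that $X$ is \emph{$\e$-minimizing} in $Y$ if
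\begin{equation}\label{eq:T}
\int_{\pa X}m\le\int_{Y\setminus X}\big(|\nabla m|+\e m\big)\qquad\text{for all }0\le m\in C^1_c(Y).
\end{equation}
By approximation, \eqref{eq:T} extends to $BV$ functions, with the outer trace on the left. Applied to a characteristic function it gives
\begin{equation}\label{eq:cut}
P_\e(F\cap X)\le P_\e(F)\qquad\text{whenever }F\setminus X\Subset Y.
\end{equation}
Conversely, suppose that $X$ is compact and that $P_\e(X)\le P_\e(F)$ for all compact $F\supset X$. Then \eqref{eq:T} follows from the coarea formula, by taking $F=X\cup\{m\ge s\}$ and integrating in $s>0$.

\begin{lem}\label{l:pull}
Let $\phi:Y'\to Y$ be a local isometry with $\phi(X')\subset X$ and $\phi(\pa X')\subset\pa X$. If $X$ is $\e$-minimizing in $Y$, then $X'$ is $\e$-minimizing in $Y'$.
\end{lem}

\begin{proof}
Given $0\le m\in C^1_c(Y')$, put $\bar m(y)=\sum_{\phi(y')=y}m(y')$. Then $\bar m\in C^1_c(Y)$. Since $\phi^{-1}(Y\setminus X)\subset Y'\setminus X'$, we have
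\[
\int_{\pa X'}m\le\int_{\pa X}\bar m\le\int_{Y\setminus X}\big(|\nabla\bar m|+\e\bar m\big)\le\int_{Y'\setminus X'}\big(|\nabla m|+\e m\big).\qedhere
\]
\end{proof}

In the next lemma, minimality in a neighbourhood of width $\theta\rho$ gives regularity at the larger scale $\rho$. This gain prevents the scale from shrinking along the tower.

\begin{lem}\label{l:scale}
For every $\Lambda>0$ there is $\rho\in(0,r_0]$ with the following property. Let $Y$ have a local isometry to $M$, and let $E\subset Y$ be a compact region with $W^{2,4}$ boundary. Assume that:
\begin{itemize}
\item for each $x\in E$, the ball $B(x,\theta\rho)$ is mapped isometrically onto a ball of the same radius in $M$;
\item $E$ is $1$-minimizing in $Y$, and $\int_{\pa E}H^4\le\Lambda$.
\end{itemize}
Then $\pa E$ is $\rho$-regular.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $E_k\subset Y_k$ for a sequence $\rho_k\to0$. Choose $r_k\le\rho_k$ such that $\pa E_k$ is $r_k$-regular, while $2r_k$-regularity fails at some point $x_k$. Rescale lengths by $1/r_k$. The surfaces become $1$-regular and satisfy $\int H^4\le\Lambda r_k^2\to0$. A subsequence, pointed at $x_k$, converges in $C^1$ on compact sets to a complete two-sided immersed minimal surface $S$ in $\R^3$.

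Let $0\le\varphi\in C_c^\infty(S)$ and let $s>0$ be small, with $s\max\varphi<\theta/2$. Let $S_s$ be the surface obtained by displacing $S$ by $s\varphi n$. For large $k$ the same displacement can be applied to the corresponding piece of $\pa E_k$, and it takes place inside $Y_k$ by the first assumption. Let $F_k$ be the union of $E_k$ with the region swept out. Its boundary is contained in the displaced surface, even if the swept region overlaps itself or $E_k$. In the rescaled metric we have
\[
P(E_k)\le P(F_k)+r_k\Vol(F_k\setminus E_k).
\]
In the limit, the area of $S_s$ over the support of $\varphi$ is at least that of $S$. Letting $s\to0$ gives $\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$. Replacing $\varphi$ by $|\varphi|$, we get this for all test functions.

Thus $S$ is stable, and it is a plane by \cite{FCS}. The $C^1$ convergence now contradicts the choice of $x_k$.
\end{proof}

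\subsection{The tower}

In this subsection $V$, $\Lambda$ and $\e$ are as in Proposition \ref{p:tower}, $\rho$ is given by Lemma \ref{l:scale}, and $t=\theta\rho$. Call a domain $\Om$ over $N$ \emph{good} if $\pa\Om$ is $\rho$-regular and $\Om$ is $\e$-minimizing in $\Om^t$.

\begin{lem}\label{l:step}
Let $X$ be either $N$ or a connected covering of a good domain, and let $U:V\to X$ be a map over $N$. There is a good domain $\Om$ with $U(V)\subset\Om\subset X$ which satisfies (a) and (b). If $\pi_2(X)=0$, then $\Om$ is irreducible.
\end{lem}

\begin{proof}
If $X=N$, put $Y=X^+=N$. Otherwise put $Y=X^t$. In both cases $X$ is $\e$-minimizing in $Y$, by Lemma \ref{l:pull}. Let $K=U(V)$. Since $U$ is open on the interior of $V$, we have $\pa K\subset U(\pa V)$ and $P(K)\le|\pa V|$.

\medskip\noindent{\bf Step 1:} {\sl The obstacle problem.}
By local compactness and lower semicontinuity, $P_\e$ has a minimizer $E$ among the sets with $K\subset E\subset X$, where perimeter is computed in $Y$. By \eqref{eq:cut}, we have $P_\e(E)\le P_\e(F)$ for all $F\supset K$ with $F\triangle E\Subset Y$. Comparison with $K$ gives $P(E)\le|\pa V|$.

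In a small ball, $K$ is the union of finitely many smooth regions $K_j$. Suppose that $F\triangle E$ is compactly contained in this ball. The divergence theorem on $K_j\setminus F$, applied to a unit extension of the normal of $K_j$, gives
\[
P(F\cup K_j)\le P(F)+C\,\Vol(K_j\setminus F).
\]
Adding the $K_j$ one at a time and comparing $E$ with $F\cup K$, we get
\[
P(E)\le P(F)+C\,\Vol(E\triangle F).
\]
Here $C$ and the radius of the ball depend on $U$, but not on the centre in $X$. By the regularity theory for almost minimizers of perimeter \cite{Ta,Ma}, $\pa E$ is an embedded $C^{1,\alpha}$ surface with bounded weak mean curvature. Hence it is of class $W^{2,4}$. We take $E$ closed.

Since $\pa E$ has finite area and bounded mean curvature, it is compact by the monotonicity formula. Since $E$ has finite volume, (C1) then shows that $E$ is compact. It is also connected, because a component disjoint from $K$ could be removed.

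\medskip\noindent{\bf Step 2:} {\sl The mean curvature.}
Outward variations give $H\ge-\e$ on $\pa E$, and arbitrary variations give $H=-\e$ on $\pa E\setminus K$. At a point of $\pa E\cap K$, a sheet of $U(\pa V)$ is tangent to $\pa E$ with the same outer normal. The second derivatives of two $W^{2,4}$ functions agree almost everywhere on the set where the functions agree. Therefore
\[
\int_{\pa E}(H^+)^q\le\int_{\pa V}(H^+)^q\qquad(q=2,4).
\]
In particular $\int_{\pa E}H^4\le\Lambda$. By Step 1, $E$ is $\e$-minimizing in $Y$. Lemma \ref{l:scale} shows that $\pa E$ is $\rho$-regular.

\medskip\noindent{\bf Step 3:} {\sl Filling the cavities.}
Let $\Om$ be the union of $E$ and the relatively compact components of $Y\setminus E$. Starting from any point of $Y\setminus X$, one can leave $Y$ along a collar segment without meeting $X$. Hence $\Om\subset X$. The boundary of $\Om$ is a union of components of $\pa E$, so (a) and (b) hold. Moreover $\Om$ is $\e$-minimizing in $Y$: in \eqref{eq:T} for $E$, multiply $m$ by a cut-off which is $1$ on $Y\setminus\Om$ and $0$ on the filled components.

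Suppose that $\pi_2(X)=0$. By the Poincar\'e conjecture, an embedded sphere in the interior of $\Om$ bounds a ball in $X$. This ball lies in $\Om$, because $Y\setminus\Om$ has no relatively compact component. Thus $\Om$ is irreducible.

\medskip\noindent{\bf Step 4:} {\sl The domain $\Om$ is good.}
For $x\in\Om$, property (C1) gives an isometry $\phi_x$ over $N$ from the ball $B(x,10t)$ in $\Om^+$ to the ball $B(x,10t)$ in $X^+$. Suppose that $x,y\in\Om$ and that their $t$-balls in $\Om^+$ meet. By (C2), $x$ and $y$ are joined in $\Om$ by a path of length less than $4t$. Uniqueness of path lifting gives $\phi_x(y)=y$, and hence $\phi_x=\phi_y$ on $B(y,t)$.

So the inclusion $\Om\subset X$ extends to a local isometry $\Om^t\to Y$. By Step 3 and Lemma \ref{l:pull}, $\Om$ is $\e$-minimizing in $\Om^t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tower}]
Put $X_0=N$ and let $U_0:V\to X_0$ be the given immersion. Given $U_j:V\to X_j$, let $\Om_j\subset X_j$ be the domain of Lemma \ref{l:step}. Let $X_{j+1}\to\Om_j$ be the covering associated with the subgroup
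\[
G_j=(U_j)_*\pi_1(V)\subset\pi_1(\Om_j),
\]
and let $U_{j+1}$ be the lift of $U_j$. All base points are images of one point of $V$.

Every $\Om_j$ satisfies (a) and (b). If $M$ is aspherical, every $\Om_j$ is irreducible by induction, since an orientable irreducible three-manifold has $\pi_2=0$ by the sphere theorem. It remains to find $j$ with $G_j=\pi_1(\Om_j)$. Suppose that there is none.

Since $N$ is not compact, its volume form equals $d\omega$ for some smooth form $\omega$. All the $\Om_j$ project into the compact set $\Om_0$, so Stokes' theorem gives
\[
\Vol(\Om_j)\le|\pa V|\,\max_{\Om_0}|\omega| .
\]
Thus the volumes of the $\Om_j^+$ are bounded. By (C1) and (C2), $\Om_j$ is covered by a bounded number of intrinsic balls of radius $4t$. Its diameter is therefore at most a constant $D$ independent of $j$, and $\pi_1(\Om_j)$ is generated by based loops of length at most $2D+1$. Choose such a loop $\gamma_j:[0,1]\to\Om_j$, with constant speed, whose class is not in $G_j$.

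By the Arzel\`a--Ascoli theorem there are $j<k$ such that the projections of $\gamma_j$ and $\gamma_k$ to $N$ are at uniform distance less than $t$. Let $\gamma'$ be the projection of $\gamma_k$ to $\Om_j$. Its class lies in $G_j$, because $\Om_k\to\Om_j$ factors through $X_{j+1}$. The loops $\gamma_j$ and $\gamma'$ start at the same point. By (C1) and continuity, they stay at distance less than $t$ in $\Om_j^+$. They are therefore homotopic in $\Om_j^+$, and so in $\Om_j$, with fixed base point. This contradicts the choice of $\gamma_j$.
\end{proof}

\subsection{Limits of mean convex domains}

The boundaries given by Proposition \ref{p:tower} subconverge, but the domains could collapse. We now show that a collapse at one point spreads to the whole domain. For related collar estimates in the round sphere, see \cite{HKS}.

\begin{lem}\label{l:limit}
Let $\Om_k$ be domains over $N$ whose boundaries are $\rho$-regular, have bounded area and bounded $\int H^4$, and satisfy $H\ge-\e_k$ with $\e_k\to0$. Along a subsequence, the boundaries converge to an immersion $i:S\to M$ with $H\ge0$, and one of the following holds for all large $k$.
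\begin{enumerate}
\item[(A)] $\Om_k$ is isotopic in $\Om_k^+$ to a domain whose boundary projects to $i$.
\item[(B)] A component $S'$ of $S$ is minimal, and $\Om_k$ is finitely covered by $S'\times[0,1]$.
\end{enumerate}
Case (B) does not occur if the groups $\pi_1(\Om_k)$ are free and non-trivial.
\end{lem}

\begin{proof}
The convergence was recalled in Subsection \ref{ss:dom}. We use it to identify $\pa\Om_k$ with $S$. By (C1), the short geodesic homotopy from $\pa\Om_k$ to $i$ lifts to $\Om_k^+$. If the lift consists of embeddings for infinitely many $k$, isotopy extension gives (A). Otherwise, since the convergence is in $C^1$, there are $x_k,y_k\in\pa\Om_k$ whose distance in $\Om_k^+$ tends to zero while their distance in $\pa\Om_k$ is bounded below.

For any such pairs of points, the graphical discs of radius $t$ about $x_k$ and $y_k$ are disjoint subsets of $B(x_k,10t)$ when $k$ is large. Indeed, if they met, $y_k$ would lie in the graph about $x_k$, where the two distances are comparable. The limits of the discs meet but cannot cross transversally, so they are tangent. Thus the discs contain ordered graphs over a common disc of radius $t/2$. The graph through $y_k$ lies on the inner side of the graph through $x_k$, because the outer collar segment at $x_k$ does not meet $\Om_k$ again.

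For $x\in S$, follow the geodesic in $\Om_k^+$ which starts at $x$ in the direction $-\nu$. Let $\tau_k(x)$ be its first return time to $\pa\Om_k$, or $t$ if it has not returned by then. We have shown that $\tau_k(x)\to0$ for some $x$, along a subsequence which we now fix.

Consider any $x$ with $\tau_k(x)\to0$. Let $u_k^+>u_k^-$ be the graphs through $x$ and through the first return point. The outer normal points up on the first and down on the second. Write $H[u]$ for the mean curvature of a graph with respect to the upward normal. Any subsequential limits satisfy
\[
u^+\ge u^-,\qquad u^+(0)=u^-(0),\qquad H[u^+]\ge0\ge H[u^-].
\]
So $u^+-u^-$ is a non-negative weak supersolution of a uniformly elliptic linear equation in divergence form with bounded coefficients. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, it vanishes identically. Hence $H=0$ and $\tau_k\to0$ uniformly on the ball of radius $t/4$ about $x$ in $S$.

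By connectedness, the same holds on a whole component $S'$. By the second paragraph, all the first returns are transversal for large $k$, so $\tau_k$ is of class $C^1$ on $S'$. The map
\[
S'\times[0,1]\to\Om_k,\qquad(x,s)\mapsto\exp\big(-s\,\tau_k(x)\,\nu(x)\big)
\]
is then a local homeomorphism of compact manifolds with boundary. Hence it is a finite covering, which is (B).

For the last assertion, a subgroup of finite index in a non-trivial free group is free and non-trivial. So it is not the fundamental group of a closed surface.
\end{proof}

\begin{cor}\label{c:comp}
Let $V_k\in\HH(\Gamma)$ satisfy $\sup_k|\pa V_k|<a_*$ and $\sup_k\int_{\pa V_k}H^4<\infty$. There is $\Om\in\HH(\Gamma)$ with $H\ge0$ such that, along a subsequence,
\[
|\pa\Om|\le\liminf_k|\pa V_k|,\qquad\int_{\pa\Om}H^q\le\liminf_k\int_{\pa V_k}H^q\quad(q=2,4).
\]
\end{cor}

\begin{proof}
By approximation in $W^{2,4}$ we may assume that each $\pa V_k$ is smooth. Apply Proposition \ref{p:tower} to $V_k$, with a constant $\rho$ independent of $k$, and call the result $\Om_{k,\e}$. The composition $\pi_1(V_k)\to\pi_1(\Om_{k,\e})\to\Gamma$ is an isomorphism and the first map is onto. So both maps are isomorphisms.

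Let $\e\to0$ with $k$ fixed. Case (A) of Lemma \ref{l:limit} gives a domain $\Om_k$ with $\rho$-regular boundary, with $H\ge0$, and with $\pi_1(\Om_k)\to\Gamma$ an isomorphism. Its boundary area and its integrals of $H^2$ and $H^4$ are at most those of $V_k$.

We claim that $\Om_k$ is a handlebody. If $M$ is aspherical, $\Om_k$ is compact, orientable and irreducible, with free fundamental group and non-empty boundary. The claim is then \cite[Theorem 5.2]{He}. Otherwise $|\pa\Om_k|<a_0$, and the claim follows from Lemma \ref{l:MSY} and the definition of $a_0$.

Thus $\Om_k\in\HH(\Gamma)$. A second application of Lemma \ref{l:limit}, as $k\to\infty$, concludes the proof.
\end{proof}

\section{Minimizers of a penalized Willmore energy}\label{s:pen}

Let $\Theta:[0,\infty)\to[0,\infty)$ be of class $C^1$, non-decreasing and unbounded. For $\sigma\ge0$ and $\Om\in\HH(\Gamma)$ set
\[
\mathcal E_\sigma(\Om)=\int_{\pa\Om}(H^2+\sigma H^4)+\Theta(|\pa\Om|),\qquad e_\sigma=\inf_{\HH(\Gamma)}\mathcal E_\sigma .
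\]
Every competitor has $\int H^4<\infty$, so $e_\sigma\to e_0$ as $\sigma\to0$. The goal of this section is the following result.

\begin{pro}\label{p:pen}
Assume that $a_*=\infty$ or that $e_0<\Theta(a_*)$. Then $\mathcal E_0$ has a minimizer $\Om\in\HH(\Gamma)$ with smooth boundary. This boundary solves \eqref{eq:W} with $2\lambda=\Theta'(|\pa\Om|)$, and has $H>0$ or $H\equiv0$.
\end{pro}

We need two lemmas. Under the normal variation $\varphi n$, the mean curvature varies by $-\Delta\varphi-(|A|^2+\Ric(n,n))\varphi$. Hence, with $2\lambda=\Theta'(|\pa\Om|)$, the Euler--Lagrange equation of $\mathcal E_\sigma$ is
\begin{equation}\label{eq:EL}
\Delta\psi+Q\psi=0,\qquad Q=|A|^2+\Ric(n,n)-b,
\end{equation}
where
\begin{equation}\label{eq:b}
\psi=2H+4\sigma H^3,\qquad 0\le b=\frac{H^2+\sigma H^4+2\lambda}{2+4\sigma H^2}\le\frac{H^2}{2}+\lambda .
\end{equation}
For $\sigma=0$ this is \eqref{eq:W}.

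\begin{lem}\label{l:sigma}
Under the assumptions of Proposition \ref{p:pen}, for all small $\sigma>0$ the functional $\mathcal E_\sigma$ has a smooth minimizer $\Om_\sigma$, with $H>0$ or $H\equiv0$.
\end{lem}

\begin{proof}
For small $\sigma$, a tail of any minimizing sequence satisfies the assumptions of Corollary \ref{c:comp}. This gives a minimizer with $H\ge0$. Every small $W^{2,4}$ perturbation of its boundary bounds an element of $\HH(\Gamma)$. So the boundary is a weak critical point, and it is smooth by Lemma \ref{l:reg} in Appendix I. The strong maximum principle for \eqref{eq:EL} gives $\psi>0$ or $\psi\equiv0$.
\end{proof}

\begin{lem}\label{l:curv}
Let $\Sigma$ be a closed connected orientable immersed surface of positive genus in $M$. Suppose that $H>0$ and that \eqref{eq:EL} holds for some $\sigma\ge0$ and $\lambda\in[0,\lambda_0]$. Then $|\nabla^mA|\le C(M,g,\lambda_0,m)$ for every $m\ge0$.
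\end{lem}

\begin{proof}
{\bf Step 1:} {\sl A bound on $|A|$ gives bounds on its derivatives, uniformly in $\sigma$.}
Put $h=\log H$. Then
\[
\log\psi=\log2+h+\log(1+2\sigma e^{2h}).
\]
The derivative of the right-hand side in $h$ lies in $[1,3]$, and its higher derivatives are bounded independently of $\sigma$. So $H$ and $b$ are smooth functions of $\log\psi$. Their derivatives of order $m$ are bounded by $C_mH$ and $C_m(H^2+\lambda)$ respectively.

If $|A|$ is bounded, then $\Sigma$ is a graph with bounded $C^{1,1}$ norm on a disc of fixed size about any point $x$, and $Q$ is bounded. By the Harnack inequality and interior estimates for \eqref{eq:EL}, the function $\log\psi-\log\psi(x)$ is bounded in $C^{1,\alpha}$ on a smaller disc. So are $H$ and $b$. Schauder estimates then bound the graph in $C^{3,\alpha}$, and hence $Q$ in $C^{1,\alpha}$. Iterating gives bounds of all orders.

\medskip\noindent{\bf Step 2:} {\sl The bound on $|A|$.}
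Suppose that it fails along a sequence $\Sigma_k$. Rescale so that $\max|A|=1$, attained at $x_k$. The equation keeps its form, with a new $\sigma$ and with $\lambda\to0$. By Step 1, a subsequence of the pointed surfaces converges smoothly to a complete connected surface $S$ in $\R^3$, with $|A|=1$ at the base point. The functions $\psi/\psi(x_k)$ converge to a positive solution of $\Delta\psi+Q\psi=0$ on $S$. By \eqref{eq:b},
\[
Q\ge|\mathring A|^2=\tfrac12H^2-2K,
\]
where $K$ is the Gauss curvature of $S$.

Fischer-Colbrie and Schoen \cite[Corollary 3]{FCS} proved that, for a complete conformal metric on the disc, the equation $\Delta\psi-\beta K\psi+f\psi=0$ has no positive solution if $\beta\ge1$ and $f\ge0$. So the universal covering of $S$ is conformally the plane or the sphere. Since $Q\ge0$, the function $\psi$ is positive and superharmonic, and hence constant. Thus $Q=0$ and $\mathring A=0$. As $S$ is not a plane, it is a round sphere. Then $\Sigma_k$ is a sphere for large $k$, a contradiction.
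\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pen}]
Let $\sigma_k\to0$ and $\Om_k=\Om_{\sigma_k}$. Suppose first that, along a subsequence, all the $\pa\Om_k$ are minimal. Then $\mathcal E_\sigma(\Om_k)$ does not depend on $\sigma$, so
\[
\mathcal E_0(\Om_1)=e_{\sigma_1}\le\mathcal E_{\sigma_1}(\Om_k)=e_{\sigma_k}\to e_0 .
\]
Thus $\Om_1$ is the required minimizer.

Otherwise $H>0$ for all large $k$. The areas are bounded, hence so are the multipliers. By Lemma \ref{l:curv}, a subsequence of the boundaries converges smoothly. By Lemma \ref{l:limit}, the limit bounds some $\Om\in\HH(\Gamma)$, and $\mathcal E_0(\Om)=\lim e_{\sigma_k}=e_0$. The limit solves \eqref{eq:W} and has $H\ge0$. We conclude by the strong maximum principle.
\end{proof}

\section{Proof of the main theorems}\label{s:pf}

\begin{proof}[Proof of Theorem \ref{t:min}]
(i) For $\lambda>0$, apply Proposition \ref{p:pen} with $\Theta(s)=2\lambda s$.

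For $\lambda=0$ in negative curvature, let $w_0$ be the energy of one competitor. By \eqref{eq:GB} there is $a$ such that every competitor with $W\le w_0$ has area at most $a$. Apply Proposition \ref{p:pen} with $\Theta(s)=((s-a)^+)^2$. The minimizer has $W\le w_0$, so its multiplier vanishes and it minimizes $W$.

\medskip
(ii) By Lemmas \ref{l:curv} and \ref{l:small}(i), we can choose $0<c_0\le a_0/(4r_0)$ with the following property. Every essential orientable solution of \eqref{eq:W} of positive genus has area at least $c_0\ell(\Gamma)$, provided that either $H\equiv0$, or $H>0$ and $0\le\lambda\le1$.

Let $w_0$ be the infimum of $W$ among the competitors of area at most $a$. For large $L$, Proposition \ref{p:pen} applies with $\Theta(s)=L((s-a)^+)^2$. The boundary $\Sigma_L$ of the minimizer satisfies
\[
W(\Sigma_L)\le w_0,\qquad|\Sigma_L|\le a+\sqrt{w_0/L},\qquad\lambda_L=L(|\Sigma_L|-a)^+ .
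\]
For large $L$ we have $|\Sigma_L|<c_0\ell(\Gamma)$. By the choice of $c_0$, this forces $H>0$ and $\lambda_L>1$. Hence $|\Sigma_L|>a$, and $|\Sigma_L|\to a$.

We claim that $\lambda_L$ stays bounded. By the Gauss equation and the Gauss--Bonnet theorem, $\int_{\Sigma_L}|A|^2$ is bounded. Under the flow of a compactly supported vector field $Z$ on $N$, the derivative of $H$ is at most $C\|Z\|_{C^2}(1+|A|)$ in absolute value. So the first variations of area and energy satisfy
\begin{equation}\label{eq:var}
2\lambda_L\,\big|\delta\mathrm{Area}(Z)\big|=|\delta W(Z)|\le C\|Z\|_{C^2}.
\end{equation}
Suppose that $\lambda_L\to\infty$ along a sequence, and let $y_L$ be any points of $\Sigma_L$. Identify the balls $B(y_L,r_0)\subset N$ with balls of $M$, whose centres we may assume to converge to some $y$. By \eqref{eq:var} and Allard's compactness theorem \cite{Al}, the parts of $\Sigma_L$ in these balls subconverge to a stationary integral varifold in $B(y,r_0)$.

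We check that $y$ is in its support. Simon's monotonicity inequality \cite{Si} gives, for $z\in\Sigma_L$ and $s\le r_0$,
\[
1\le C\Big(s^{-2}|\Sigma_L\cap B(z,s)|+\int_{\Sigma_L\cap B(z,s)}H^2\Big).
\]
Fix an integer $J>2Cw_0$. The surface is connected and leaves $B(y_L,r_0)$. So for each $s<r_0$, the ball $B(y_L,s)$ contains $J$ disjoint balls of radius $s/(4J)$ centred on $\Sigma_L$. One of them carries energy at most $w_0/J$. It follows that $|\Sigma_L\cap B(y_L,s)|\ge cs^2$, with $c>0$ independent of $L$ and $s$. Thus $y$ is in the support, and the limit has mass at least $a_0$.

Applying this to the points in \eqref{eq:points} gives $a\ge a_0\ell(\Gamma)/(4r_0)\ge c_0\ell(\Gamma)$. This contradiction proves the claim.

By Lemmas \ref{l:curv} and \ref{l:limit}, a subsequence of the $\Sigma_L$ converges smoothly to the boundary of an element of $\HH(\Gamma)$. The limit has area $a$ and energy at most $w_0$, and it solves \eqref{eq:W} with $\lambda\ge1$ and $H\ge0$. It is not minimal, because $a<c_0\ell(\Gamma)$. So $H>0$ by the strong maximum principle.
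\end{proof}

To compare the minimizer with arbitrary immersions, we apply the tower to a thin neighbourhood of the competitor.

\begin{pro}\label{p:global}
Suppose that the sectional curvature is negative, and that $p=1$ or $\ell(\Gamma)>4pC_1$. Let $\Om_*$ be the minimizer of $W$ in Theorem \ref{t:min}(i). Then $\pa\Om_*$ has $H>0$. Moreover $W(\pa\Om_*)\le W(\Sigma)$ for every smooth immersion $\Sigma\to N$ of a closed orientable surface of genus $p$ such that $\pi_1(\Sigma)\to\Gamma$ is onto.
\end{pro}

\begin{proof}
Put $\chi_0=0$ if $p=1$, and $\chi_0=-4p$ otherwise. By Lemma \ref{l:small}(ii),
\begin{equation}\label{eq:none}
\text{no closed connected immersed surface in $N$ has $|H|\le\kappa$ and $\chi\ge\chi_0$.}
\end{equation}
In particular $\pa\Om_*$ is not minimal, so it has $H>0$.

For small $\eta>0$, the normal exponential map makes $V=\Sigma\times[-\eta,\eta]$ a domain over $N$. The mean curvatures of its two boundary components tend to $H$ and $-H$. Hence
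\[
\int_{\pa V}(H^+)^2\to W(\Sigma)\qquad\text{as }\eta\to0 .
\]
Apply Proposition \ref{p:tower} to $V$. The resulting domains $\Om_\e$ are irreducible, and there are surjections $\pi_1(\Sigma)\to\pi_1(\Om_\e)\to\Gamma$.

Every component of $\pa\Om_\e$ has $\chi\ge\chi_0$. Indeed, its genus is at most the first Betti number of $\Om_\e$, which is at most $2p$. If $p=1$, then $\Om_\e$ is aspherical with fundamental group $\Z$ or $\Z^2$. So $\chi(\pa\Om_\e)=2\chi(\Om_\e)=0$. As no boundary component is a sphere, all of them are tori.

Now let $\e\to0$ in Lemma \ref{l:limit}. The limit surface lifts to $N$, being homotopic to the approximating boundaries, so \eqref{eq:none} excludes case (B). We obtain a domain $\Om$ with $H\ge0$, with the same surjections, and with $W(\pa\Om)\le\int_{\pa V}(H^+)^2$. By Lemma \ref{l:MSY} and \eqref{eq:none}, it is a handlebody, of some genus $p'\ge p$.

The space $H^1(\Om;\R)$ injects into $H^1(\Sigma;\R)$, and its image is isotropic for the cup product. Hence $p'\le p$. A surjection between free groups of the same finite rank is an isomorphism, so $\Om\in\HH(\Gamma)$. Thus $W(\pa\Om_*)\le\int_{\pa V}(H^+)^2$, and we let $\eta\to0$.
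\end{proof}

\begin{proof}[Proof of Theorem \ref{t:area}]
Lemma \ref{l:groups} in Appendix II gives free subgroups $\Gamma_k$ of rank $p$ and infinite index, with $\ell(\Gamma_k)$ strictly increasing to infinity. None of them is a proper subgroup of finite index in another subgroup of $\pi_1(M)$. For large $k$, Theorem \ref{t:min}(ii) gives an area-constrained Willmore immersion $i_k$ in $M$ with genus $p$, area $a$ and $H>0$. The image of its fundamental group is $\Gamma_k$.

Suppose that $i_k$ covers $j:\Sigma'\to M$ with degree $d$. Then $j_*\pi_1(\Sigma')$ contains $\Gamma_k$ with finite index, so it equals $\Gamma_k$. The $\Gamma_k$ are pairwise non-conjugate, and hence the $i_k$ are geometrically distinct.

Moreover $H^1(\Sigma';\Z_2)$ contains an isotropic subspace of dimension $p$. Therefore $(2-2p)/d=\chi(\Sigma')\le2-2p$. For $p\ge2$ this gives $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neg}]
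(i) The manifold $M$ is aspherical. By Preissmann's theorem, the image $\Gamma$ of the fundamental group of the torus is infinite cyclic. It has infinite index. Let $\Om_*\in\HH(\Gamma)$ minimize $W$. Any two surjections $\Z^2\to\Gamma$ differ by an automorphism of $\Z^2$, so a parametrization of $\pa\Om_*$ is homotopic to the given map. Every immersion in this homotopy class lifts to $N$, and Proposition \ref{p:global} applies.

(ii) The group $\pi_1(M)$ is non-elementary hyperbolic, so it is not virtually solvable. Take the subgroups $\Gamma_k$ as above, and apply Theorem \ref{t:min}(i) with $\lambda=0$ and Proposition \ref{p:global}. The previous proof shows that the surfaces are geometrically distinct, and that they are not multiple covers when $p\ge2$.

If $p=1$, a surface covered with degree $d$ has nowhere vanishing mean curvature. So it is two-sided, and it is a torus. It lifts to a competitor in Proposition \ref{p:global} whose energy is smaller by the factor $d$. Hence $d=1$.
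\end{proof}

\section{Appendices}

\subsection{Appendix I: regularity of weak critical points}

\begin{lem}\label{l:reg}
Let $\sigma>0$ and $\lambda\in\R$. A $W^{2,4}$ graph which is critical for $\int(H^2+\sigma H^4+2\lambda)$ under smooth compactly supported variations of the graph function is smooth.
\end{lem}

\begin{proof}
Let $u$ be the graph function on a disc $D$. Its mean curvature is $H=-a^{ij}u_{ij}+f$, and its area element is $J\,dx$. Here $a^{ij}$, $f$ and $J>0$ are smooth functions of $(x,u,Du)$, and $a^{ij}$ is uniformly elliptic. In particular $a^{ij}\in W^{1,4}\subset C^{0,1/2}$.

Put $w=J(2H+4\sigma H^3)\in L^{4/3}$ and $\mathcal L=\pa_i(a^{ij}\pa_j)$. The Euler--Lagrange equation has the form
\begin{equation}\label{eq:weak}
\int_Dw\,\mathcal L\phi=\int_D\big(G^i\pa_i\phi+G^0\phi\big),\qquad|G|\le C(1+|D^2u|^4),
\end{equation}
where $G$ is a smooth function of $(x,u,Du,D^2u)$. By density, \eqref{eq:weak} holds for all compactly supported $\phi\in W^{2,4}$.

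Given $v\in C_c^\infty(D)$, let $\phi\in W^{2,4}$ solve $\mathcal L\phi=v$ with zero boundary values. Test \eqref{eq:weak} with $\zeta\phi$, where $\zeta$ is a cut-off function. If $u\in W^{2,4r}_{\rm loc}$ with $r\ge1$, and $r'$ is the conjugate exponent, we get
\[
\Big|\int_D\zeta wv\Big|\le C\|\phi\|_{W^{1,r'}} .
\]
For $r=1$, the right-hand side is at most $C\|v\|_{L^s}$ for every $s>2$. Hence $w\in L^{s'}_{\rm loc}$ for every $s'<2$. Since $\sigma|H|^3\le C|w|$, elliptic estimates give $u\in W^{2,q}_{\rm loc}$ for every $q<6$.

For $r>1$, the right-hand side is at most $C\|v\|_{W^{-1,r'}}$, so $w\in W^{1,r}_{\rm loc}$. Taking $r=4/3$ gives $w\in L^4_{\rm loc}$, and hence $u\in W^{2,12}_{\rm loc}$. Taking $r=3$ then shows that $w$ is H\"older continuous.

The map $H\mapsto2H+4\sigma H^3$ is a diffeomorphism of $\R$. So $H$ is H\"older continuous and $u\in C^{2,\alpha}$. Finally, if $u\in C^{m,\alpha}$ with $m\ge2$, Schauder estimates for \eqref{eq:weak} give $w\in C^{m-1,\alpha}$. Then $H\in C^{m-1,\alpha}$ and $u\in C^{m+1,\alpha}$.
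\end{proof}

\subsection{Appendix II: choice of the subgroups}

\begin{lem}\label{l:groups}
Suppose that $G=\pi_1(M)$ is not virtually solvable, and let $p\ge1$ and $R>0$. There is a free subgroup $\Gamma\subset G$ of rank $p$ and infinite index, with $\ell(\Gamma)\ge R$, which is not a proper subgroup of finite index in any subgroup of $G$.
\end{lem}

\begin{proof}
Recall that a subgroup is malnormal (respectively, almost malnormal) if its intersection with its conjugate by any element outside it is trivial (respectively, finite). We use the following facts.
\begin{enumerate}
\item[(1)] The group $G$ is residually finite, by Hempel's theorem and geometrization; see \cite{AFW}.
\item[(2)] Either $G$ is acylindrically hyperbolic with no non-trivial finite normal subgroup, or it has an infinite cyclic normal subgroup with acylindrically hyperbolic quotient \cite{MO}.
\item[(3)] An acylindrically hyperbolic group with no non-trivial finite normal subgroup contains almost malnormal free subgroups of every finite rank \cite[Theorem 6.14 and Proposition 4.33]{DGO}.
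\item[(4)] Every non-cyclic subgroup of a torsion-free hyperbolic group $F$ contains a free subgroup of rank two which is malnormal in $F$ \cite[Theorem C]{Ka}.
\end{enumerate}
In the second case of (2), $G$ is not a non-trivial free product, so $M$ is aspherical and $G$ is torsion-free. In that case we divide the quotient further by its maximal finite normal subgroup. In both cases we obtain a surjection $G\to\bar G$ with torsion-free kernel, where $\bar G$ is as in (3).

Choose an almost malnormal free subgroup of rank two in $\bar G$, and lift it isomorphically to $F\subset G$. Only finitely many conjugacy classes of $G$ contain loops shorter than $R$. By (1), there is a proper normal subgroup $G'$ of finite index which misses all the non-trivial ones. By (4), $F\cap G'$ contains a free subgroup $F'$ of rank two which is malnormal in $F$. By (3), $F'$ contains a malnormal free subgroup $\Gamma$ of rank $p$. Then $\ell(\Gamma)\ge R$, and the image of $\Gamma$ in $\bar G$ is almost malnormal.

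Let $\Gamma'\subset G$ contain $\Gamma$ with finite index. By almost malnormality, $\Gamma'$ and $\Gamma$ have the same image in $\bar G$. The intersection of $\Gamma'$ with the kernel is finite, hence trivial. So $\Gamma'=\Gamma$. Since $\Gamma\ne G$, this also shows that $\Gamma$ has infinite index.
\end{proof}

\end{document}
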